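\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Prov}{\mathrm{Pr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\below}{\vartriangleleft}

\title[Pointwise definability without the universal algorithm]
{Pointwise-definable end extensions can be built without the universal algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"onig's paradox observes that the least undefinable ordinal has just been
defined. A legitimate form of this reasoning gives a short proof of Hamkins's
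theorem that every countable model of $\PA$ or $\ZF$ end-extends to a
pointwise-definable model. A formula that picks out the first ordinal it provably
fails to define will define any given ordinal in a suitable end extension, and
the omitting types theorem then makes all ordinals definable at once. One argument
covers arithmetic and set theory, whether the model is $\omega$-standard or not,
and it needs neither the universal algorithm nor a universal finite sequence. It
gives the full theorem, including $\Sigma_m$-elementarity and the resurrection of
theories true in an inner model.
\end{abstract}

\maketitle

\section{Introduction}

A structure is \emph{pointwise definable} when each of its elements is the unique
solution of some formula without parameters. There are such models of set theory,
if there are any models at all, even though they believe that the reals outnumber
the formulas; see \cite{HLR} for a discussion of this ``math tea'' objection.
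Other models of set theory have undefinable ordinals, despite the
paradox of K\"onig \cite{Konig}, which offers to define the least one. Both
objections fail because a model cannot express its own notion of definability.
It can, however, express provability, and we shall see that K\"onig's argument,
run with provability, is a good way to make things definable.

Let us fix some terminology. Write $x\below a$ for $x<a$ in arithmetic and for
$x\in a$ in set theory. A model $N$ is an \emph{end extension} of its submodel $M$
if $b\below^N a\in M$ implies $b\in M$. The extension is
\emph{$\Sigma_m$-elementary} if the two models agree on all $\Sigma_m$ formulas
with parameters from $M$, which is automatic for $m=0$. In set theory it is a
\emph{top extension} if each new set has rank above all ordinals of $M$. An
\emph{inner model} of $M$ is a transitive submodel that satisfies $\ZF$ and
contains all ordinals of $M$.

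Our aim is a new proof of the two main theorems of Hamkins \cite{Hamkins}. The
first concerns arithmetic.

\begin{maintheorem}[Hamkins]\label{main1}
Let $M$ be a countable model of $\PA$ and $m$ a natural number. Some
$\Sigma_m$-elementary end extension of $M$ is a pointwise-definable model of $\PA$.
\end{maintheorem}

The second concerns set theory.

\begin{maintheorem}[Hamkins]\label{main2}
Let $M$ be a countable model of $\ZF$, and let $T$ be a computably enumerable
(c.e.) extension of $\ZFC+V=\HOD$.
\begin{enumerate}
\item Some end extension of $M$ is a pointwise-definable model of $\ZFC+V=L$.
\item If $T$ holds in an inner model of $M$, then some end extension of $M$ is a
pointwise-definable model of $T$.
\item If $T$ holds in $M$, then for each $m$ some $\Sigma_m$-elementary end
extension of $M$ is a pointwise-definable model of $T$. For $m\geq 1$ it is a top
extension.
\end{enumerate}
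\end{maintheorem}

As recounted in \cite{Hamkins}, pointwise-definable extensions of countable
$\omega$-standard models were found earlier by Barwise \cite{Barwise71} and by
Suzuki and Wilmers \cite{SW}. Hamkins reaches all countable models by a tower of
increasingly elementary extensions, each step placing one more element on a
universal finite sequence. In arithmetic these sequences generalize Woodin's
universal algorithm \cite{Woodin}. In set theory, following \cite{HWoodin,HWilliams},
they are built by one process for $\omega$-nonstandard models, a second for
$\omega$-standard models and a third merging the two, with the help of reflection,
the Keisler--Morley theorem, collapse forcing and ranks of $\Pi^1_1$ assertions.
For arithmetic, \cite{Hamkins} also outlines an argument of Kossak, which combines
a construction of Jensen and Ehrenfeucht with Friedman's embedding theorem.

The proof below dispenses with these constructions and has three steps. A sentence
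holds in all the relevant end extensions of $M$ exactly when $M$ derives it at a
standard ordinal stage (Lemma~\ref{complete}). One diagonalization then makes any
given ordinal definable in such an extension (Theorem~\ref{flexible}). Consequently
the type of an undefinable ordinal can be omitted (Theorem~\ref{paris}). The
resurrection of the theory of an inner model follows from the same lemma by
Shoenfield--L\'evy absoluteness.

Each step has antecedents. Lemma~\ref{complete} is a concrete form of the
completeness theorem for infinitary logic over the admissible cover
\cite[Appendix]{Barwise75}, a method adapted to partially elementary extensions
by Ressayre and by McKenzie (see \cite{McKenzie}). We prove it directly, with the
types familiar from the proof of the Keisler--Morley theorem
\cite[Theorem 2.2.18]{CK}. The diagonal formula is a relative of the flexible
formulas of Kripke \cite{Kripke} and Mostowski \cite{Mostowski}, and the idea
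that a self-defeating refutation must have nonstandard rank is central to
\cite{HWoodin,HWilliams,Hamkins}. Omitting the type of an undefinable ordinal is
due to Paris \cite{Paris}. The simplification comes from two observations. We need
only define a single ordinal, with no bound on the complexity of the definition
and no sequence to keep extendible. And a single ordinal label can bound both the
size of a formula and the height of its derivation, so that all models are treated
alike.

\section{Review of the classical tools}

The \emph{base theory} is either $\PA$ or $\ZF$. To treat them together, we agree
that in arithmetic ``ordinal'' means number and ``set'' means coded finite set.
Both theories prove the collection scheme, and both prove that every nonempty
definable class of ordinals has a least member.

Let $M$ be a model of the base theory. An ordinal of $M$ is \emph{standard} if
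its predecessors are well-ordered when viewed from outside $M$. Thus an ordinal
is standard if and only if all smaller ordinals are. The standard natural numbers
of $M$ are the actual natural numbers.

An \emph{$M$-formula} is a formula in the language with a new constant symbol for
each element of $M$. We write formulas as strings, using finitely many symbols
besides these constants (the variables are $v,v',v'',\dots$), and we code this
syntax inside $M$ in the usual way. The model may have formulas of nonstandard
length, but those of standard length are actual $M$-formulas, and $M$ performs
syntactic operations on them correctly.

We shall use four classical facts. For the first two see \cite{HP} in arithmetic;
the set-theoretic versions are in \cite{Levy} and \cite[\S1]{HWilliams}.

\smallskip\noindent\textbf{Partial truth.} For each $m$ there is a parameter-free
formula $\Tr_m$ such that, for every model $M$ of the base theory and every actual
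$M$-sentence $\sigma$, we have $M\models\Tr_m(\sigma)$ just in case $\sigma$ is a
$\Sigma_m$ or $\Pi_m$ sentence true in $M$. (These classes include the lower
ones.) In set theory $\Tr_0$ can be taken to be $\Sigma_1$.

\smallskip\noindent\textbf{Fixed points.} For each formula $\chi(e,x)$ there is a
formula $\theta(x)$ such that the base theory proves
$\theta(x)\leftrightarrow\chi(\ulcorner\theta\urcorner,x)$.

\smallskip\noindent\textbf{Omitting types} \cite[Theorem 2.2.15]{CK}\textbf{.}
Let $U$ be a consistent theory in a countable language. A formula $\psi(x)$
\emph{isolates} a set of formulas $p(x)$ over $U$ if $U+\exists x\,\psi(x)$ is
consistent and $U\vdash\forall x\,(\psi(x)\to\varphi(x))$ for all $\varphi\in p$.
Given countably many sets $p(x)$, none of them isolated, $U$ has a countable model
realizing none of them.

\smallskip\noindent\textbf{Shoenfield--L\'evy absoluteness.} For each $\Sigma_1$
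formula $\varphi$, the theory $\ZF$ proves that if $\kappa=\omega_1^L$,
$z\in L_\kappa$ and $\varphi(z)$ holds, then $L_\kappa\models\varphi(z)$. See
\cite{Levy} and \cite[\S V.8]{Barwise75}, and \cite{BF} for the avoidance of
choice. This fact is needed only in Section~\ref{resurrection-section}.

\section{Provability in end extensions}

Fix a c.e.\ theory $T$ extending the base theory, in the same language, and a
program enumerating the formulas provable in $T$. For a countable model $M$ of the
base theory, which need not satisfy $T$, let
$$\E_m(M)=\{\,N\mid N\models T\text{ is a countable $\Sigma_m$-elementary end
extension of }M\,\}.$$
Note that $M\in\E_m(M)$ if $M\models T$, and that $\E_k(N)\subseteq\E_m(M)$
whenever $N\in\E_m(M)$ and $k\geq m$.

Let $T_m(M)$ consist of $T$ and the $\Sigma_m$ and $\Pi_m$ $M$-sentences true in
$M$. For $a\in M$ let
$$p_a(x)=\{x\below a\}\cup\{\,x\neq b\mid b\below^M a\,\}.$$
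If we identify the elements of $M$ with the interpretations of their constants,
then the members of $\E_m(M)$ are exactly the countable models of $T_m(M)$ that
omit every $p_a$. This suggests the following notion of proof, defined within the
base theory.

\begin{definition}
An \emph{$m$-derivation} is a set $D$ of pairs $(\sigma,\alpha)$, where $\alpha$
is an ordinal and $\sigma$ is a sentence, constants allowed, of length less than
$\alpha$. Each pair $(\sigma,\alpha)\in D$ must meet one of the following
conditions, in which a sentence is called \emph{earlier} if it is paired in $D$
with an ordinal less than $\alpha$.
\begin{enumerate}
\item[(a)] $\Tr_m(\sigma)$ holds.
\item[(b)] $\sigma$ results from substituting constants for the free variables of
a formula that the program for $T$ enumerates in fewer than $\alpha$ steps.
\item[(c)] For some $\tau$, both $\tau$ and $\tau\to\sigma$ are earlier.
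\item[(d)] $\sigma$ is $\forall x\below a\ \psi(x)$ for a constant $a$, and
$\psi(b)$ is earlier for every $b\below a$.
\end{enumerate}
Let $\Prov_m(\sigma,\alpha)$ be the parameter-free formula saying that
$(\sigma,\alpha)$ belongs to some $m$-derivation.
\end{definition}

The base theory proves that the union of any set of $m$-derivations is an
$m$-derivation, since enlarging $D$ preserves each of the four conditions.

\begin{lemma}\label{complete}
Let $M$ be a countable model of the base theory. An $M$-sentence $\sigma$ holds in
every member of $\E_m(M)$ if and only if $M\models\Prov_m(\sigma,\alpha)$ for some
standard ordinal $\alpha$.
\end{lemma}

\begin{proof}
Let $D$ be an $m$-derivation in $M$. A sentence paired in $D$ with a standard
ordinal $\alpha$ has standard length, so it is an actual $M$-sentence. By external
induction on $\alpha$, it holds in every $N\in\E_m(M)$. In case (a) this is
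$\Sigma_m$-elementarity. In case (b) the computation has standard length, so its
output really is provable in $T$. Case (c) is modus ponens, and case (d) holds
because $N$ omits $p_a$.

For the converse, let $S$ be the set of sentences $\sigma$ such that
$M\models\Prov_m(\sigma,\alpha)$ for some standard $\alpha$. By (a) and (b), $S$
includes $T_m(M)$ and all logically valid $M$-sentences. By taking the union of
two derivations and applying (c), we see that $S$ is closed under modus ponens,
and hence under logical consequence. We claim that for each $a\in M$ it is also
closed under the rule
\begin{equation}\tag{$*$}
\text{if $\psi(b)\in S$ for every $b\below^M a$, then
$\forall x\below a\ \psi(x)$ is in $S$.}
\end{equation}
Assume the hypothesis. For $b\below a$, let $\alpha_b$ be the least ordinal in $M$
with $\Prov_m(\psi(b),\alpha_b)$. The map $b\mapsto\alpha_b$ is definable in $M$,
and its values are standard. By collection and taking a union, $M$ has a single
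derivation $D$ containing all the pairs $(\psi(b),\alpha_b)$. In $M$, let $\beta$
be the least ordinal exceeding every $\alpha_b$ and the length of
$\forall x\below a\ \psi(x)$. Each ordinal below $\beta$ is at most one of these
standard ordinals, so $\beta$ is standard. By (d) we may add the pair
$(\forall x\below a\ \psi(x),\ \beta)$ to $D$, which proves $(*)$.

Now suppose $\sigma\notin S$, so that $U=S+\neg\sigma$ is consistent. Suppose that
$\psi(x)$ implies, over $U$, each formula of $p_a$. For every $b\below^M a$ we
have $U\vdash\neg\psi(b)$, that is, $\sigma\vee\neg\psi(b)\in S$. By $(*)$, it
follows that $U\vdash\forall x\below a\ \neg\psi(x)$. Since $\psi(x)$ also implies
$x\below a$, we get $U\vdash\neg\exists x\,\psi(x)$. Thus no $p_a$ is isolated,
and $U$ has a countable model omitting them all. This is a member of $\E_m(M)$ in
which $\sigma$ fails.
\end{proof}

\section{A flexible definition}

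We can now run K\"onig's argument. The model need not know which of its ordinals
are standard. Since they form an initial segment, the \emph{least} stage at which
something is derived will be standard if any such stage is.

\begin{theorem}\label{flexible}
For each $m$ there is a parameter-free formula $\theta(x)$ with the following
property. For every countable $M\models T$ and every ordinal $a$ of $M$, there is
$N\in\E_m(M)$ in which $\theta$ defines $a$.
\end{theorem}

\begin{proof}
Write ``$\theta$ does not define $b$'' for the sentence
$\neg\forall x\,(\theta(x)\leftrightarrow x=b)$, where $b$ appears as a constant.
By the fixed-point lemma, let $\theta(x)$ assert:
\begin{quote}
$x$ is the second coordinate of the lexicographically least pair of ordinals
$(\beta,b)$ such that $\Prov_m(\text{``$\theta$ does not define $b$''},\beta)$.
\end{quote}
Suppose that $\theta$ defines $a$ in no member of $\E_m(M)$. By
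Lemma~\ref{complete}, $M$ has such a pair $(\alpha,a)$ with $\alpha$ standard. Let
$(\beta,b)$ be the least such pair in $M$. Then $\theta$ defines $b$ in $M$. But
$\beta\leq\alpha$ is standard, so by Lemma~\ref{complete} again, $\theta$ defines
$b$ in no member of $\E_m(M)$. This is a contradiction, because $M\in\E_m(M)$.
\end{proof}

\section{Pointwise-definable end extensions in arithmetic and set theory}

A \emph{Paris model} is one whose ordinals are all definable without parameters.
In arithmetic this just means pointwise definable. A Paris model of
$\ZFC+V=\HOD$ is also pointwise definable, since it has a parameter-free definable
map from the ordinals onto the universe.

\begin{theorem}\label{paris}
Let $M$ be a countable model of the base theory. If $\E_m(M)$ is nonempty, then it
contains a Paris model.
\end{theorem}

\begin{proof}
Let $U$ be the set of $M$-sentences true in all members of $\E_m(M)$. It is
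consistent and includes $T_m(M)$. It suffices to find a countable model of $U$
omitting every $p_a$ and also
$$q(x)=\{x\text{ is an ordinal}\}\cup
\{\,\neg\forall y\,(\varphi(y)\leftrightarrow y=x)\mid
\varphi(y)\text{ has no parameters}\,\}.$$
So we check that no $M$-formula $\psi(x)$ isolates one of these sets. If
$U+\exists x\,\psi(x)$ is consistent, then by the definition of $U$ there are
$N\in\E_m(M)$ and $c\in N$ with $N\models\psi(c)$. As $N$ satisfies $U$ and omits
every $p_a$, the formula $\psi$ isolates no $p_a$. Nor does it isolate $q$ if $c$
is not an ordinal. If $c$ is an ordinal, take $k\geq m$ so large that $\psi$ is
equivalent to a $\Sigma_k$ formula. Theorem~\ref{flexible} gives
$N'\in\E_k(N)\subseteq\E_m(M)$ in which $c$ is definable without parameters. In
this model of $U$ the element $c$ still satisfies $\psi$, but does not realize
$q$. So again $\psi$ does not isolate $q$, and the omitting types theorem applies.
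\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1} and Main Theorem \ref{main2}(3)]
In arithmetic take $T=\PA$, and in set theory take the given $T$. Then
$M\in\E_m(M)$, so $\E_m(M)$ contains a Paris model $N$, which is pointwise
definable. In set theory the relation $y=V_\alpha$ is $\Pi_1$, so for $m\geq1$ we
have $V_\alpha^N=V_\alpha^M$ for all ordinals $\alpha$ of $M$. These sets gain no
elements in $N$, and so $N$ is a top extension.
\end{proof}

\section{Resurrecting the theory of an inner model}\label{resurrection-section}

For the remaining statements it is enough to show that $\E_0(M)$ is nonempty. This
is the Barwise extension theorem \cite{Barwise71}, in the general form found in
\cite{HWilliams}. It follows quickly from Lemma~\ref{complete}. The comparison with
$\omega_1^L$ is borrowed from Hamkins's proof in \cite[\S2]{HWilliams}.

\begin{theorem}\label{resurrection}
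If the c.e.\ theory $T\supseteq\ZF$ holds in an inner model $W$ of a countable
model $M\models\ZF$, then $\E_0(M)$ is nonempty.
\end{theorem}

\begin{proof}
The syntactic notions and $\Tr_0$ are $\Sigma_1$, and in $\ZF$ the $\Sigma_1$
formulas are closed under bounded quantification. So being a $0$-derivation is a
$\Sigma_1$ property, and we may take $\Prov_0$ to be a $\Sigma_1$ formula.

Suppose that $\E_0(M)$ is empty, and let $\bot$ be the sentence
$\exists x\,(x\neq x)$. By Lemma~\ref{complete},
$M\models\Prov_0(\bot,\alpha)$ for some standard $\alpha$. Work in $M$, and let
$\kappa=\omega_1^L$. Apply Shoenfield--L\'evy absoluteness to
$\Prov_0(\bot,\alpha)$ if $\alpha<\kappa$, and to
$\exists\beta\,\Prov_0(\bot,\beta)$ if $\alpha\geq\kappa$. Either way there is an
ordinal $\beta\leq\alpha$ such that $\Prov_0(\bot,\beta)$ holds in $L_\kappa$, and
hence in $L$.

Since $\beta$ is standard, Lemma~\ref{complete} applied to the model $L^M$ shows
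that $\E_0(L^M)$ is empty. But $W$ is a countable model of $T$ end-extending
$L^W=L^M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}(1) and (2)]
By Theorems \ref{resurrection} and \ref{paris}, $\E_0(M)$ contains a Paris model.
It satisfies $V=\HOD$ and is therefore pointwise definable. This proves (2), and
(1) is the case where $T$ is $\ZFC+V=L$ and the inner model is $L^M$.
\end{proof}

We have counted $M$ as an extension of itself, but all the extensions in the main
theorems can be taken proper. Suppose $M\models T$. By Theorem~\ref{flexible}, each
of the parameter-free sentences ``$\theta$ defines $0$'' and ``$\theta$ defines
$1$'' holds in some member of $\E_m(M)$, and at least one fails in $M$. Add that
one to $T$ before applying Theorem~\ref{paris}. In set theory, taking $m\geq1$, we
obtain a proper top extension $N$. It is then also \emph{covering}, in that a single
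set of $N$ contains every element of $M$, namely $V_\gamma^N$ for any new ordinal
$\gamma$. For statements (1) and (2), apply this remark to a model given by
Theorem~\ref{resurrection}.

\section{Philosophical discussion}

The math tea argument and K\"onig's paradox both treat definability as an ordinary
mathematical predicate. The proof above isolates a part of that temptation to which
we may safely yield. A model has a single formula $\Prov_m$ that lists, stage by
stage, the sentences true in all its $\Sigma_m$-elementary end extensions
satisfying $T$. The list may go wrong at nonstandard stages, but by then every
correct entry has already appeared. An appeal to the first counterexample is
therefore legitimate, and the resulting contradiction shows that there is no
counterexample.

The universal finite sequences of \cite{Hamkins} carry more information than
Theorem~\ref{flexible}. They can be extended again and again at a fixed level of
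complexity, which is what determines the modal logic of end extensions there.
Pointwise definability needs only the older phenomenon of a flexible formula. By
Theorem~\ref{paris} it also costs nothing: any c.e.\ extension of $\PA$ or of
$\ZFC+V=\HOD$ that can be realized in an end extension of a countable model of the
base theory can be realized in one where everything has a definition.

\end{document}
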